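# Double phase problems with convection: existence by a Cauchy sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the existence theorem of Crespo-Blanco, Gasiński, Harjulehto and Winkert for variable exponent double phase equations with a gradient-dependent right-hand side. Although the equation is not variational, comparing the energies of two Galerkin solutions shows directly that a subsequence of these solutions is Cauchy. The proof uses no weak convergence, reflexivity, $(S_+)$-property or theory of pseudomonotone operators.

## 1. The theorem, earlier proofs, and what is new

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain. All integrals are over $\Omega$, and we suppress the dependence of exponents on $x$. Write $s'=s/(s-1)$ and $p_-=\min p$. Assume that $0\le\mu\in L^\infty(\Omega)$ and that $p,q,r\in C(\overline\Omega)$ satisfy, on $\overline\Omega$,
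$$
1<p<N,\qquad 1<q<p^*,\qquad 1<r<p^*,\qquad\text{where } p^*=\frac{Np}{N-p}.
$$

For scalar or vector arguments, put
$$
\mathcal H(x,\xi)=|\xi|^{p}+\mu|\xi|^{q},\qquad
\rho(w)=\int\mathcal H(x,w),\qquad
\|w\|_{\mathcal H}=\inf\{t>0:\rho(w/t)\le1\}.
$$
The space $X=W_0^{1,\mathcal H}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $\{v\in W^{1,1}(\Omega):\rho(v)+\rho(\nabla v)<\infty\}$ for the norm $\|v\|_{\mathcal H}+\|\nabla v\|_{\mathcal H}$. The double phase vector field is
$$
a(x,\xi)=|\xi|^{p-2}\xi+\mu|\xi|^{q-2}\xi,\qquad a(x,0)=0.
$$

Let $\lambda>0$ be the first Dirichlet eigenvalue of the $p_-$-Laplacian, so that $\lambda\int|v|^{p_-}\le\int|\nabla v|^{p_-}$ on $W_0^{1,p_-}(\Omega)$. Let $f:\Omega\times\mathbb R\times\mathbb R^N\to\mathbb R$ be a Carathéodory function such that, for a.e. $x$ and all $t,\xi$,
$$
|f(x,t,\xi)|\le a_1|\xi|^{p/r'}+a_2|t|^{r-1}+\alpha(x),\tag{F1}
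$$
$$
f(x,t,\xi)\,t\le b_1|\xi|^{p}+b_2|t|^{p_-}+\omega(x).\tag{F2}
$$
Here $a_i,b_i\ge0$, $\int|\alpha|^{r'}<\infty$, $\omega\in L^1(\Omega)$, and
$$
\delta:=1-b_1-b_2/\lambda>0.
$$

**Theorem** ([3, Theorem 4.4]). *There is $u\in X$ such that*
$$
\int a(x,\nabla u)\cdot\nabla\varphi=\int f(x,u,\nabla u)\,\varphi\qquad\text{for all }\varphi\in X.\tag{1}
$$
*If $f(\cdot,0,0)$ is not zero almost everywhere, then $u\neq0$.*

This is the main existence theorem of [3] at full strength. That paper also assumes that $\partial\Omega$ is Lipschitz and that $p<q$. We need neither assumption.

### Earlier proofs

Gasiński and Winkert [8] proved the theorem for constant exponents, with $\mu$ Lipschitz and $q/p<1+1/N$. The general case is due to Crespo-Blanco, Gasiński, Harjulehto and Winkert [3]. Their proof has four parts.

1. The space $L^{\mathcal H}$ is uniformly convex, so $X$ is reflexive.
2. The operator $A=-\operatorname{div}a(x,\nabla\,\cdot\,):X\to X^*$ is bounded and continuous.
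3. The operator $A$ has the $(S_+)$-property. This uses separate monotonicity inequalities on $\{p\ge2\}$ and $\{p<2\}$, a reverse Hölder inequality for variable exponents, and Vitali's theorem together with its converse. It extends work of Liu and Dai [10].
4. The full operator is pseudomonotone and coercive, so the surjectivity theorem for such operators applies. That theorem is itself proved by Galerkin approximation and weak compactness.

Crespo-Blanco [2] later extended parts 2 and 3 to general Musielak–Orlicz growth, again using monotonicity inequalities. An existence proof based on those results still needs parts 1 and 4.

The Galerkin method has also been applied directly to related equations. Winowski [11] obtains strong convergence under $p(x)$-growth from reflexivity and $(S_+)$. Chlebicka, Karppinen and Li [1] treat general Musielak–Orlicz growth, with different lower order terms, by weak compactness and monotonicity.

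### What is new

These existence proofs first produce a weak limit and then have to identify it. We instead compare two Galerkin solutions with each other. Put
$$
I(v)=\int\Big(\frac{|\nabla v|^p}{p}+\mu\frac{|\nabla v|^q}{q}\Big),\qquad
D(v,w)=I(v)-I(w)-\int a(x,\nabla w)\cdot\nabla(v-w).
$$
Thus $D$ is the Bregman distance of $I$. If $u_m,u_n$ are Galerkin solutions in nested spaces and $m\le n$, the equation for $u_n$ gives
$$
D(u_m,u_n)=I(u_m)-I(u_n)-\int f(x,u_n,\nabla u_n)(u_m-u_n).
$$
Along a subsequence, the energy difference tends to zero by the Bolzano–Weierstrass theorem, and the integral tends to zero by Rellich's theorem. One pointwise inequality, which treats both phases and all exponents alike, then shows that the gradients are Cauchy.

This argument removes the need for all four parts above. To my knowledge it is a new proof of the theorem. Its ingredients are classical. The construction of Galerkin solutions by Brouwer's theorem is standard [5, §9.1]. For minimization problems, it is also standard to measure distances between discrete solutions by energy differences; see Diening and Kreuzer [4]. The observation here is that the solutions need not be minimizers and their energies need not decrease. A convergent subsequence of the energies is enough.

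Besides basic integration theory, we use only Brouwer's fixed point theorem and the constant exponent Poincaré and Rellich–Kondrachov theorems [5]. The last says that $W^{1,\sigma}(B)$ embeds compactly in $L^\tau(B)$ when $B$ is a ball, $1\le\sigma<N$ and $1\le\tau<\sigma^*$.

Sections 2 and 3 contain the whole proof. Section 4 recovers the uniqueness and operator theorems of [3].

## 2. Two lemmas

Fix an interval $[s_0,s_1]\subset(1,\infty)$ containing the ranges of $p,q,r$. For $t>0$, the number $\rho(tw)$ lies between $t^{s_0}\rho(w)$ and $t^{s_1}\rho(w)$. Hence $\rho(w)$ lies between $\|w\|_{\mathcal H}^{s_0}$ and $\|w\|_{\mathcal H}^{s_1}$. In particular, $v_n\to v$ in $X$ means exactly that $\rho(v_n-v)+\rho(\nabla v_n-\nabla v)\to0$.

For $y,z\ge0$, Young's inequality applied to $(\theta y)(z/\theta)$ gives
$$
yz\le\theta\,y^{s'}+\theta^{-s_1}z^s\qquad(0<\theta\le1,\ s_0\le s\le s_1).\tag{2}
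$$
Taking $y=1$ gives $\|w\|_1\le\theta|\Omega|+\theta^{-s_1}\rho(w)$. So $\rho(w_n)\to0$ implies $\|w_n\|_1\to0$, and $X\subset W_0^{1,1}(\Omega)$.

The first lemma is a form of uniform convexity, obtained by the usual argument of homogeneity and compactness.

**Lemma 1.** *For every $\varepsilon>0$ there is $C_\varepsilon>0$ such that, for all $v,w\in X$,*
$$
\rho(\nabla v-\nabla w)\le\varepsilon\big(\rho(\nabla v)+\rho(\nabla w)\big)+C_\varepsilon D(v,w).
$$

*Proof.* For $s\in[s_0,s_1]$ and $\xi,\eta\in\mathbb R^N$, let
$$
\beta_s(\xi,\eta)=\frac{|\xi|^s}{s}-\frac{|\eta|^s}{s}-|\eta|^{s-2}\eta\cdot(\xi-\eta).
$$
This function is continuous in $(s,\xi,\eta)$ because $s_0>1$. It vanishes for $\xi=\eta$, and is positive otherwise by strict convexity of $|\cdot|^s$. We claim that
$$
|\xi-\eta|^s\le\varepsilon\big(|\xi|^s+|\eta|^s\big)+C_\varepsilon\,\beta_s(\xi,\eta).\tag{3}
$$
By homogeneity we may assume $|\xi|+|\eta|=1$, so the left side is at most $1$. Such triples $(s,\xi,\eta)$ with $|\xi-\eta|^s\ge\varepsilon(|\xi|^s+|\eta|^s)$ form a compact set on which $\xi\ne\eta$. On this set $\beta_s$ has a positive lower bound $1/C_\varepsilon$, which gives (3). Off this set (3) is trivial.

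Now add (3) for $s=p(x)$ to $\mu(x)$ times (3) for $s=q(x)$, with $\xi=\nabla v$ and $\eta=\nabla w$, and integrate. ∎

The second lemma is the known variable exponent version of Rellich's theorem (see [6, 7, 9]), which [3] quotes. We include its proof.

**Lemma 2.** *Let $v_n\in W_0^{1,1}(\Omega)$ with $\sup_n\int|\nabla v_n|^p<\infty$. Then a subsequence converges in $L^1(\Omega)$ to some $v$. Along this subsequence, for every $s\in C(\overline\Omega)$ with $1\le s<p^*$,*
$$
\sup_n\int|v_n|^s<\infty\qquad\text{and}\qquad\int|v_n-v|^s\to0.
$$

*Proof.* Extend the functions by zero. By Poincaré's inequality they are bounded in $W^{1,1}$ of a ball containing $\Omega$, so a subsequence converges in $L^1$.

By continuity, each point of $\overline\Omega$ is the centre of a ball $B$ for which there are constants $1<\sigma<N$ and $1\le\tau<\sigma^*$ with $\sigma\le p$ and $s\le\tau$ on $B\cap\overline\Omega$. The $v_n$ are bounded in $L^1(B)$ and their gradients are bounded in $L^\sigma(B)$. By Poincaré's inequality on $B$, they are bounded in $W^{1,\sigma}(B)$. They are therefore relatively compact in $L^\tau(B)$, and so converge there to $v$.

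Finally, use $|z|^s\le|z|+|z|^\tau$ and cover $\overline\Omega$ by finitely many such balls. ∎

## 3. Proof of the theorem

For $v,\varphi\in X$ write
$$
f_v=f(x,v,\nabla v),\qquad R(v,\varphi)=\int a(x,\nabla v)\cdot\nabla\varphi-\int f_v\,\varphi.
$$
Conditions (F1) and (2) give, for $0<\theta\le1$,
$$
\int|f_v|^{r'}\le C\Big(1+\rho(\nabla v)+\int|v|^r\Big),\tag{4}
$$
$$
\int|f_v\varphi|\le\theta\int|f_v|^{r'}+\theta^{-s_1}\int|\varphi|^r,\tag{5}
$$
$$
\int|a(x,\nabla v)|\,|\nabla\varphi|\le\theta\,\rho(\nabla v)+\theta^{-s_1}\rho(\nabla\varphi).\tag{6}
$$
Lemma 2, applied to a constant sequence, shows that $\int|v|^r<\infty$ for every $v\in X$. So $R$ is well defined. We seek $u$ with $R(u,\cdot)=0$.

### Step 1. Galerkin solutions

Choose nonzero functions $\varphi_1,\varphi_2,\ldots$ that are dense in $C_c^\infty(\Omega)$ for the norm $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty$. This is possible because $C(\overline\Omega)^{N+1}$ is separable. These functions are then dense in $X$. Put $V_n=\operatorname{span}\{\varphi_1,\dots,\varphi_n\}$.

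For $v\in V_n$ we have $\lambda\int|v|^{p_-}\le\int|\nabla v|^{p_-}\le|\Omega|+\rho(\nabla v)$. Thus (F2) gives
$$
R(v,v)\ge\delta\,\rho(\nabla v)-K,\qquad K=b_2|\Omega|/\lambda+\|\omega\|_1.\tag{7}
$$

Give $V_n$ any inner product, and define $P:V_n\to V_n$ by $(Pv,\varphi)=R(v,\varphi)$ for all $\varphi\in V_n$. Convergence in $V_n$ is uniform convergence of functions and gradients, so $P$ is continuous by (F1) and dominated convergence.

Since $\rho(\nabla v)\ge\|\nabla v\|_1-|\Omega|$ and all norms on $V_n$ are equivalent, (7) shows that $(Pv,v)>0$ on some sphere $|v|=L$. If $P$ had no zero in the ball $|v|\le L$, Brouwer's theorem would give a fixed point of $v\mapsto-L\,Pv/|Pv|$. At that point $|v|=L$ and $(Pv,v)<0$, a contradiction.

Hence there is $u_n\in V_n$ with
$$
R(u_n,\varphi)=0\quad\text{for all }\varphi\in V_n,\qquad \rho(\nabla u_n)\le M:=K/\delta,\tag{8}
$$
where the bound follows from (7).

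### Step 2. A subsequence is Cauchy

We have $0\le I(u_n)\le M$. Pass to a subsequence along which the real numbers $I(u_n)$ converge and the conclusion of Lemma 2 holds, with limit $u$. Relabel the spaces $V_n$ accordingly. They remain nested, and their union is unchanged.

For $m\le n$, the function $u_m-u_n$ lies in $V_n$. Testing (8) with it gives
$$
D(u_m,u_n)=I(u_m)-I(u_n)-\int f_{u_n}(u_m-u_n).\tag{9}
$$
By Lemma 2 and (4), the integrals $\int|f_{u_n}|^{r'}$ are bounded. Also,
$$
\int|u_m-u_n|^r\le2^{s_1}\int\big(|u_m-u|^r+|u_n-u|^r\big)\to0\qquad(m,n\to\infty).
$$
Since $\theta$ is arbitrary in (5), the integral in (9) tends to zero. Therefore $D(u_m,u_n)\to0$ as $n\ge m\to\infty$. Lemma 1 now gives $\limsup\rho(\nabla u_m-\nabla u_n)\le2\varepsilon M$ for every $\varepsilon>0$. Thus
$$
\rho(\nabla u_m-\nabla u_n)\to0\qquad(m,n\to\infty).\tag{10}
$$

### Step 3. The limit is a solution

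By (10), the gradients are Cauchy in $L^1$, so $u_n\to u$ in $W^{1,1}(\Omega)$. Pass to a further subsequence with $u_n\to u$ and $\nabla u_n\to\nabla u$ almost everywhere. Fatou's lemma in (10) gives $\rho(\nabla u_m-\nabla u)\to0$. Lemma 2 with $s=p$ and $s=q$ gives $\rho(u_m-u)\to0$, because $\mu$ is bounded. Hence $u\in X$ and $u_n\to u$ in $X$.

Almost everywhere, $a(x,\nabla u_n)\to a(x,\nabla u)$ and $f_{u_n}\to f_u$. Both sequences are bounded in $L^\gamma$ for $\gamma=s_1'>1$. Indeed, $\gamma\le p',q',r'$, so
$$
|a(x,\xi)|^\gamma\le C\big(1+\mathcal H(x,\xi)\big),\qquad |f_{u_n}|^\gamma\le1+|f_{u_n}|^{r'}.
$$
By Vitali's theorem both sequences converge in $L^1$. Letting $n\to\infty$ in (8) therefore gives $R(u,\varphi_j)=0$ for every $j$.

Given $\varphi\in X$, choose $\psi_k\in\{\varphi_1,\varphi_2,\dots\}$ with $\psi_k\to\varphi$ in $X$. By Lemma 2, $\int|\varphi-\psi_k|^r\to0$ along a subsequence. Then (5) and (6) give
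$$
R(u,\varphi)=R(u,\varphi-\psi_k)\to0.
$$
This proves (1).

Finally, if $u=0$, then (1) says that the integrable function $f(\cdot,0,0)$ annihilates $C_c^\infty(\Omega)$. It is then zero almost everywhere. ∎

## 4. Uniqueness and the properties of the operator

Nothing in this section is needed for the existence theorem.

The first corollary contains [3, Theorem 4.6], whose hypothesis (U2) implies the Lipschitz condition below. The argument is that of [3, 8].

**Corollary 1.** *Suppose in addition that $p\equiv2$ and that, for a.e. $x$ and all $t,\tilde t,\xi,\eta$,*
$$
\big(f(x,t,\xi)-f(x,\tilde t,\xi)\big)(t-\tilde t)\le c_1|t-\tilde t|^2,\qquad
|f(x,t,\xi)-f(x,t,\eta)|\le c_2|\xi-\eta|,
$$
*where $c_1,c_2\ge0$ and $c_1\lambda^{-1}+c_2\lambda^{-1/2}<1$. Then the solution of (1) is unique.*

*Proof.* Let $u,v$ be solutions and test both equations with $w=u-v$. In their difference the term containing $\mu$ is nonnegative, so
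$$
\|\nabla w\|_2^2\le\int(f_u-f_v)w\le c_1\|w\|_2^2+c_2\|\nabla w\|_2\|w\|_2\le\big(c_1\lambda^{-1}+c_2\lambda^{-1/2}\big)\|\nabla w\|_2^2.
$$
Hence $w=0$. ∎

The operator theorem [3, Theorem 3.3], on which the original existence proof rests, also follows from our argument.

**Corollary 2.** *The operator $A:X\to X^*$ defined by $\langle Av,\varphi\rangle=\int a(x,\nabla v)\cdot\nabla\varphi$ is bounded, strictly monotone, coercive and a homeomorphism. It has the $(S_+)$-property: if $v_n\rightharpoonup v$ and $\limsup\langle Av_n,v_n-v\rangle\le0$, then $v_n\to v$.*

*Proof. Boundedness and continuity.* By (6), $\|Av\|\le\rho(\nabla v)+1$.

Let $v_n\to v$. It suffices to treat a subsequence with $\sum_n\rho(\nabla v_n-\nabla v)<\infty$. Then $\nabla v_n\to\nabla v$ almost everywhere, and $\mathcal H(x,\nabla v_n)$ has the integrable majorant $2^{s_1}\big(\mathcal H(x,\nabla v)+\sum_k\mathcal H(x,\nabla v_k-\nabla v)\big)$. With $j_s(\xi)=|\xi|^{s-2}\xi$, dominated convergence gives
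$$
e_n:=\int\Big(|j_p(\nabla v_n)-j_p(\nabla v)|^{p'}+\mu\,|j_q(\nabla v_n)-j_q(\nabla v)|^{q'}\Big)\to0.
$$
Young's inequality gives $\|Av_n-Av\|\le\theta+\theta^{-s_0'}e_n$ for $0<\theta\le1$. So $Av_n\to Av$.

*Strict monotonicity.* We have $\langle Av-Aw,v-w\rangle=D(v,w)+D(w,v)$, and both terms are positive when $v\ne w$. Up to this point $\mu\in L^1$ suffices and $q<p^*$ is not needed, as in [3].

*Coercivity.* By Lemma 2, $\rho(v)$ is bounded on $\{v\in X:\rho(\nabla v)\le1\}$. By scaling, $\|\nabla v\|_{\mathcal H}$ is an equivalent norm on $X$. When this norm is at least $1$, we have $\langle Av,v\rangle=\rho(\nabla v)\ge\|\nabla v\|_{\mathcal H}^{s_0}$.

*The $(S_+)$-property and continuity of the inverse.* Since $D(v_n,v)\le\langle Av_n-Av,v_n-v\rangle$, Lemma 1 shows that $v_n\to v$ whenever $(v_n)$ is bounded and $\limsup\langle Av_n-Av,v_n-v\rangle\le0$. These two conditions hold under the hypothesis of $(S_+)$. They also hold if $Av_n\to Av$, because coercivity then bounds $(v_n)$.

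*Surjectivity.* Given $g\in X^*$, repeat Section 3 with $\langle g,\varphi\rangle$ in place of $\int f_v\varphi$. Estimate (7) holds with $\delta=\frac12$ and a suitable $K$, because $|\langle g,v\rangle|\le C(1+\rho(\nabla v)^{1/s_0})$. In Step 2, choose the subsequence so that the bounded real sequence $\langle g,u_n\rangle$ also converges. The last term of (9) then tends to zero. Step 3 applies because $g$ is continuous, and gives $Au=g$. ∎
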